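\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Quadratic systems with a nonsingular invariant curve]
{Limit cycles of quadratic systems with a nonsingular invariant algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a planar quadratic system having an invariant algebraic curve without real singular points has at most one limit cycle, and that this limit cycle is hyperbolic. The degree of the curve, its behaviour at infinity and the singular points of the system are arbitrary. This extends to all degrees the classical theorems on invariant lines and conics. For nonsingular curves it also settles two open questions: an algebraic limit cycle coexists neither with a second algebraic limit cycle nor with a non-algebraic one. We also show that, in the absence of invariant lines, the limit cycle lies on the curve whenever its degree is at least four.
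\end{abstract}

\maketitle

\section{Introduction}

A quadratic system (QS) is a real differential system
\begin{equation}\label{eq:qs}
\dot x=P(x,y),\qquad \dot y=Q(x,y),
\end{equation}
where $P$ and $Q$ are polynomials of degree at most two. How many limit cycles it can have is unknown, but exact answers exist when it has an invariant algebraic curve of low degree. A QS with a real invariant straight line has at most one limit cycle, and this cycle is hyperbolic \cite{CoL,Cop89}. The same holds with an invariant parabola \cite{Ch,GG,ZK}. An invariant hyperbola excludes limit cycles, and an invariant ellipse excludes all of them except itself \cite{GG,Ye}. Invariant cubics are treated in \cite{CG} and the references given there.

Each of these results starts from a normal form for the curve, and such an approach cannot be carried through all degrees. For instance, $\dot x=1$, $\dot y=2j+2xy+y^2$ leaves invariant the nonsingular curve $H_j(x)y+H_j'(x)=0$, where $H_j$ is the Hermite polynomial of degree $j$, see \cite{CGr}.

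A limit cycle contained in an invariant algebraic curve is called algebraic. Two questions about these cycles are open, see \cite{AFL,GG,LZ}. The first is whether a QS can have two of them. Llibre and Valls showed that it cannot under several hypotheses on the points at infinity \cite{LV1,LV2,LV3}. By the results of Chavarriga, Garc\'ia and Sorolla \cite{CGS} and the recent work of Cao and Llibre \cite{CaL}, two such cycles would have to lie on the same irreducible curve. The second question is whether an algebraic limit cycle can coexist with a non-algebraic one. Gasull and Giacomini \cite{GG}, extending \cite{CGL}, checked that this does not happen in any of the eight known families.

Let $\X$ be the vector field of \eqref{eq:qs}. An \emph{invariant algebraic curve} is given by an irreducible $f\in\R[x,y]$ with $\X f=kf$. The polynomial $k$ has degree at most one and is called the cofactor. We say that the curve is \emph{nonsingular} if $f$, $f_x$ and $f_y$ have no common zero in $\R^2$. Nothing is required at infinity. This is important, because it is the singularities at infinity that allow the degree to be large.

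\begin{theorem}\label{th:main}
A quadratic system with a nonsingular invariant algebraic curve, of any degree, has at most one limit cycle. This limit cycle, if it exists, is hyperbolic.
\end{theorem}

Both questions are therefore answered for these curves.

\begin{cor}
If a quadratic system has an algebraic limit cycle on a nonsingular curve, then this cycle is hyperbolic and the system has no other limit cycle, algebraic or not.
\end{cor}

Our second result says that the known low degree cases are the only ones in which the limit cycle can avoid the curve.

\begin{theorem}\label{th:deg}
Let a quadratic system without invariant straight lines have a nonsingular invariant algebraic curve and a limit cycle not contained in it. Then the curve has degree two or three and, in suitable affine coordinates, it is the graph of a rational function.
\end{theorem}

Limit cycles outside a parabola or a cubic do occur \cite{CG,Ch}. Limit cycles on a nonsingular curve occur for ellipses \cite{Ye} and for the quartics of Chavarriga, Llibre and Sorolla \cite{CLS}. We do not settle the case of curves with real singular points, which is discussed in Section~\ref{se:sing}.

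The starting point of the proofs is the method of \cite[Thm.~2.1]{GG}, in which one looks for a function $g$ such that $g|f|^\alpha$ is monotone along the orbits. There $g$ is found separately for each family. Here one function, built only from $\X$ and $k$, serves for all curves. The sign of its derivative is governed by a rational function of one variable, which has at most one pole when the curve is nonsingular. Section~\ref{se:pre} develops this criterion. Section~\ref{se:prop} shows that it can be applied successfully from one of the singular points at infinity, apart from one explicit exception. The theorems are proved in Section~\ref{se:thm}.

\section{Preliminary results}\label{se:pre}

By the theorem on invariant lines quoted above, we may assume from now on that:
\begin{quote}
the QS has no real invariant straight line, it has a limit cycle $\gamma$, and it has a nonsingular invariant curve $C=\{f=0\}$ of degree $d\ge2$ and cofactor $k$.
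\end{quote}
Then $P$ and $Q$ are coprime, and $k\not\equiv0$ because $f$ is not a first integral. We write $\dv$ for the divergence of $\X$ and put $k^*=\dv-k$.

\subsection{Periodic orbits and the cofactor}

Let $\Omega$ be the closed disc bounded by $\gamma$. We use the following classical facts, see \cite{Cop66,Ye}. The disc $\Omega$ is convex. It contains a single singular point $p$, whose eigenvalues are not real. Every line meeting $\Omega$ has exactly one contact point with $\X$ in $\Omega$. Hence the return map on a segment from $p$ to $\gamma$ is defined everywhere and analytic. So $p$ is not a center and $\Omega$ contains finitely many periodic orbits. We call $\gamma_0$ the innermost one.

Let $\av{\,\cdot\,}$ denote the time average along a periodic orbit $\Gamma$. Then
\begin{equation}\label{eq:means}
\av{k}=0\quad\text{if }\Gamma\not\subset C,\qquad \av{k^*}=0\quad\text{if }\Gamma\subset C.
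\end{equation}
The first equality follows by integrating $\X\log|f|=k$, and the second is due to Giacomini and Grau \cite{GGr}. Such averages are also the main tool in \cite{CaL} and \cite[Sec.~5]{GG}.

We say that $k$ is \emph{definite} if $\av{k}$ is nonzero and has the same sign for all the periodic orbits in $\Omega$. In that case, by \eqref{eq:means}, all these orbits lie on $C$, are hyperbolic and have the same stability. Therefore:
\begin{equation}\label{eq:def}
\begin{gathered}
\text{if $k$ is definite, then $\gamma$ is hyperbolic, $\gamma\subset C$,}\\
\text{and $\gamma$ is the only periodic orbit in $\Omega$.}
\end{gathered}
\end{equation}

The next statement is classical, see \cite{CGG,IY}.

\begin{lemma}\label{le:loc}
At an isolated singular point of a holomorphic planar vector field whose eigenvalues are not both zero, one of the following holds.
\begin{enumerate}[(a)]
\item There are at most two invariant branches. They are smooth and tangent to different eigendirections.
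\item In suitable analytic coordinates the field is a constant multiple of $jX\partial_X+lY\partial_Y$, with $j,l$ coprime positive integers. The invariant branches are the axes and the curves $Y^j=\mathrm{const}\cdot X^l$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{le:basic}
\begin{enumerate}[(a)]
\item $k(p)=0$, and $\dv$ is not a constant multiple of $k$.
\item For every $\lambda\ge0$, the value of $k^*+\lambda k$ at $p$ and its average along $\gamma_0$ have product at most zero.
\item $C$ has no singular points in $\C^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A smooth real invariant curve through $p$ would give a real eigenvector. So $f(p)\neq0$ and $k(p)=0$. If $\dv=\alpha k$, then $|f|^{-\alpha}$ is an analytic integrating factor near $p$, and $p$ is a center.

(b) There is no periodic orbit between $p$ and $\gamma_0$, so $\dv(p)\av{\dv}\le0$ on $\gamma_0$. The function $k^*+\lambda k$ equals $\dv(p)$ at $p$. By \eqref{eq:means} its average is $\av{\dv}$ or $\lambda\av{\dv}$.

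(c) A singular point $p'$ of $C$ is not real. Both $p'$ and its conjugate are singular points of $\X$, and they are nondegenerate by B\'ezout's theorem. The value $k(p')$ is the sum of the values at $p'$ of the local cofactors of the branches of $C$. In case (a) of Lemma~\ref{le:loc} there are two branches and $k(p')=\dv(p')$. In case (b), up to a common factor, the branches contribute $j$, $l$ or $jl$. There are either at least two of them or a single one with $j,l\ge2$, so the sum is at least $j+l$.

In both cases $k(p')=\theta\dv(p')$ with $\theta\ge1$. For $\lambda=1-1/\theta$ the function $k^*+\lambda k$ vanishes at $p'$ and at its conjugate, and by (a) it is not identically zero. Its zero set is thus a line without real contact points, which misses $\Omega$. This contradicts (b).
\end{proof}

The following lemma is a signed version of the two-point criterion of Chavarriga and Garc\'ia \cite[Thm.~2.4]{CG}.

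\begin{lemma}\label{le:two}
If $\X g=k\ell$, with $g$ and $\ell$ affine and $g$ not constant, then $k$ is definite. This applies if $k$ vanishes at a singular point of $\X$ in $\C^2$ other than $p$, and also if $C$ is a conic without real points at infinity.
\end{lemma}

\begin{proof}
The functions $g,k,1$ are independent, since otherwise the line $k=0$ would be invariant. Write $\ell=\alpha g+\beta k+\kappa$ and $\hat g=\alpha g+\kappa$. If $\beta=0$, then either $\hat g=0$ is an invariant line, or one of $fe^{-g/\kappa}$ and $g$ is a first integral. So $\beta\ne0$. If $\alpha=0$, then $\kappa\av{k}=-\beta\av{k^2}$ and we are done. If $\alpha\neq0$, then $\X\hat g=\alpha k\hat g+\alpha\beta k^2$. Along an orbit of period $T$, from any initial point,
\[
\hat g|_{t=0}\,\big(e^{-\alpha T\av{k}}-1\big)=\alpha\beta\int_0^Tk^2e^{-\alpha\int_0^tk}\,dt .
\]
Hence $\hat g$ does not vanish on the orbit, and $\av{k}$ has the sign of $-\beta\hat g(p)$.

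If the line $k=0$ contains two singular points, the restrictions of $P$ and $Q$ to it are linearly dependent, which gives $g$. In the last case we can take $f=x^2+y^2\pm1$. Then $k=2(\alpha x+\beta y)$, $P=\alpha f-y\ell_0$ and $Q=\beta f+x\ell_0$ for some constants $\alpha,\beta$ and some affine $\ell_0$, and $g=\beta x-\alpha y$ works.
\end{proof}

\subsection{A normal form and a sign criterion}

Let $q$ be a real singular point at infinity, placed in the direction of the $y$-axis. Then
\[
P=p_0(x)+(p_{01}+p_{11}x)y,\qquad Q=q_{02}y^2+\cdots,
\]
and $P$ depends on $y$ because there is a periodic orbit. The eigenvalue at $q$ along the line at infinity is $p_{11}-q_{02}$, and the other one is $-q_{02}$. We call $q$ \emph{admissible} if $p_{11}\neq0$.

Let $q$ be admissible. An affine change turns $P$ into $xy$ plus a constant. The constant is not zero, since $x=0$ is not invariant, so this line misses $\Omega$. After rescaling $x$, $y$ and $t$, possibly reversing time, we get
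\begin{equation}\label{eq:nf}
\dot x=1+xy,\qquad \dot y=\rho y^2+(a_0+a_1x)y+b_2x^2+b_1x+c_0,
\end{equation}
with $p=(1,-1)$ and $\Omega\subset\{x>0\}$. As in the usual reduction to a Li\'enard equation \cite{Cop89}, put $z=1/x$, $s=\log x$ and $v=y+z$. Then
\begin{equation}\label{eq:lie}
\dot s=v,\qquad \dot v=\rho v^2+av+b,
\end{equation}
where
\begin{gather*}
a=-(2\rho+1)z+a_0+\frac{a_1}z,\qquad b=\frac{(z-1)B(z)}{z^2},\\
B(z)=\rho z^3+B_2z^2+B_1z-b_2,\qquad B_2=\rho-a_0 .
\end{gather*}
A prime will denote $d/ds=-z\,d/dz$. Let $J\subset(0,\infty)$ be the range of $z$ on $\Omega$. The determinant of $\X$ at $p$ is $B(1)$, and a line $x=\mathrm{const}$ has a single contact point. Therefore
\begin{equation}\label{eq:Bpos}
B>0\quad\text{on }J .
\end{equation}

Let $K$ and $K^*$ be the restrictions of $k$ and $k^*$ to $v=0$. Then $K+K^*=a$, and
\begin{gather}
K=\frac{(z-1)(mz-k_1)}{z},\qquad zK^*=H(z)=m^*z^2+k_0^*z+k_1^*,\notag\\
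m^*=-(m+2\rho+1),\qquad k_0^*=\rho-B_2+m+k_1,\qquad k_1^*=a_1-k_1,\label{eq:star}
\end{gather}
for some constants $m$ and $k_1$, not both zero. We have $k=K-mv$. Since $\av{v}=0$, the functions $k$, $k^*$, $\dv$ have the same averages as $K$, $K^*$, $a$. So Lemma~\ref{le:basic} gives
\begin{equation}\label{eq:cover}
\begin{gathered}
\text{for every $\lambda\ge0$, the function $K^*+\lambda K$ has a zero in $J$}\\
\text{and is not identically zero.}
\end{gathered}
\end{equation}
Define the rational functions
\[
\omega=-\frac Kb,\qquad G=\omega'+\rho\omega+K^*\omega^2,\qquad N=\frac G\omega .
\]
By \eqref{eq:Bpos}, $\omega$ and $G$ have no poles on $J$.

\begin{lemma}\label{le:crit}
If $G\not\equiv0$ does not change sign on $J$, then $k$ is definite. If $G\equiv0$, then $\av{k}=0$ for all the periodic orbits in $\Omega$.
\end{lemma}

\begin{proof}
The function $W=1-\omega v$ satisfies $\dot W=\phi W-Gv^2$, with $\phi=K-K^*\omega v$. Since $K^*\omega v\,dt=K^*\omega\,ds$ is exact, $\av{\phi}=\av{k}$. Integrating over a period from a point where $v=0$, we obtain
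\[
1-e^{-T\av{k}}=\int_0^TGv^2e^{-\int_0^t\phi}\,dt. \qedhere
\]
\end{proof}

\begin{lemma}\label{le:N}
\begin{enumerate}[(a)]
\item $N$ is holomorphic at every $z\in\C\setminus\{0\}$ where $\omega$ is finite and nonzero, and at every zero of $b$ in $\C\setminus\{0\}$ where $K\neq0$.
\item If $r$ is the degree of $f$ in $y$, then $N=(r-1)^2\rho+R'/R$ for some rational function $R$. In particular $N$ is finite at $z=0$ and at $z=\infty$, and its values there are integers when $\rho=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first assertion is clear. Write $f=f_0+f_1v+f_2v^2+\cdots$, where the $f_i$ are Laurent polynomials in $z$. The terms of order $0$ and $1$ in $v$ of $\X f=kf$ give
\[
bf_1=Kf_0,\qquad f_0'+K^*f_1+2bf_2+mf_0=0 .
\]
Substituting $f_0=-f_1/\omega$ and $b=-K/\omega$ in the second equation we get
\[
N=\rho+m+\frac{f_1'+2Kf_2}{f_1}.
\]
Where $b=0$ and $K\ne0$ we have $f_0=0$. If also $f_1=0$, then $f_0'=0$ and $C$ is singular, against Lemma~\ref{le:basic}(c). So $f_1\neq0$ there.

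(b) As is usual for Li\'enard equations \cite{De}, we use the roots $v_1,\dots,v_r$ of $f$ as a polynomial in $v$. They are distinct algebraic functions of $z$. They satisfy $v_j'=\rho v_j+a+b/v_j$, and $\omega=-f_1/f_0=\sum1/v_j$. Moreover $(v_i-v_j)'/(v_i-v_j)=\rho-b/(v_iv_j)$. Since $K^*=a+b\omega$,
\begin{equation}\label{eq:roots}
K^*\omega=\sum_j\Big(\frac{v_j'}{v_j}-\rho\Big)+2\sum_{i<j}\Big(\rho-\frac{(v_i-v_j)'}{v_i-v_j}\Big).
\end{equation}
This gives the statement, with $R=\omega\prod_j v_j\big/\prod_{i<j}(v_i-v_j)^2$.
\end{proof}

We can now exclude the case $p_{11}=q_{02}=0$. In that case take $s=x$ and $v=P$. The system has the form \eqref{eq:lie} with $\rho=0$, with $b$ a polynomial, and with $a=\dv$ an affine function of $x$. The coefficient of $v^{r+1}$ in $\X f=kf$ shows that $k$ does not depend on $y$. So $K=k$ has a single zero, which is simple and corresponds to $p$.

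The proofs of Lemmas~\ref{le:crit} and \ref{le:N} apply without change. They show that $N$ has no poles in $\C$ and that $N=R'/R$ tends to zero at infinity. Hence $G\equiv0$ and $\av{k}=0$ on $\gamma_0$. As $\dv-\dv(p)$ is a multiple of $k$, we get $\av{\dv}=\dv(p)$ on $\gamma_0$. This contradicts parts (a) and (b) of Lemma~\ref{le:basic}.

\subsection{The curve at infinity}

By what we have just seen, $\X$ has at most three singular points at infinity, and none of them has two zero eigenvalues. For such a point $q$, let $d_q$ be the intersection number at $q$ of $C$ with the line at infinity. These numbers add up to $d$. If the eigenvalue along that line is not zero, let $\nu_q$ be the other eigenvalue divided by it. When there are three distinct points, the three numbers $\nu_q$ add up to $1$. By Lemma~\ref{le:loc},
\begin{equation}\label{eq:int}
\text{if }d_q\ge2,\quad\text{then }\nu_q\in\mathbb Q,\quad \nu_q>0\quad\text{and}\quad d_q(d_q-1)/\nu_q\in\mathbb Z .
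\end{equation}
Indeed, we are then in case (b) of that lemma, and we can take $Y=0$ as the line at infinity. So $\nu_q=l/j$ and $d_q\equiv0$ or $1\pmod l$. A real point that is not admissible has a Jordan block as linear part, and so it has $d_q=0$.

Let $q$ be admissible with $\rho\neq1$. The other points at infinity are the directions $y=w_\pm x$, where $w_\pm$ are the roots of
\[
\Lambda(w)=(1-\rho)w^2-a_1w-b_2 .
\]
We write $d_\pm$ and $\nu_\pm$ for their invariants, with $d_-=0$ if $w_+=w_-$, and we put $n=d_++d_-=d-d_q$. The highest homogeneous part of $f$ is a multiple of $x^{d_q}(y-w_+x)^{d_+}(y-w_-x)^{d_-}$. Comparing the terms of highest degree in $\X f=kf$ gives
\begin{equation}\label{eq:top}
m=-(d_q+\rho n),\qquad k_1=(1-\rho)(d_+w_-+d_-w_+).
\end{equation}
Also, when $w_+\neq w_-$,
\begin{equation}\label{eq:nu}
\nu_q=\frac{\rho}{\rho-1},\qquad \nu_\pm=\frac{w_\pm}{(1-\rho)(w_\pm-w_\mp)} .
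\end{equation}
In particular, if $w_\pm$ are real and distinct, then $b_2$ has the sign of $(1-\rho)\nu_+\nu_-$.

\begin{lemma}\label{le:cases}
At least one of the following holds.
\begin{enumerate}[(A)]
\item $C$ is a conic without real points at infinity.
\item Some admissible point has $k_1=0$.
\item Some admissible point $q$ has $\rho\neq1$, $d_q\ge1$, $d_\pm\le1$, $n\geq 1$ and $k_1\ne0$. Then the value of $N$ at $z=0$ is $0$ if $n=1$. If $n=2$ it is $\rho-1$, and $k_1^*=0$.
\item There are three real points $q_1,q_2,q_3$ at infinity, all admissible, with $d_1,d_2\ge2$, $\nu_1,\nu_2>0$ and $\nu_3<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that two non-real points have $d_\pm\ge2$. By \eqref{eq:int}, the real point has $\nu_q<1$, so it is admissible. By \eqref{eq:nu}, $w_-/w_+$ is real. Hence $w_-=-w_+$ and $k_1=0$.

Otherwise, either (A) holds or $C$ has a real point at infinity. Choose such a point $q$ with $d_q$ maximal. We can choose it with $\rho\neq1$, because a point with $\rho=1$ is a multiple singular point and has $d_q\le1<d$. If another point has intersection number at least two, then (D) holds. If not, either $k_1=0$ or we are in the situation of (C).

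It remains to compute $N$ as $x\to\infty$ in case (C). Exactly $n$ of the roots $v_j$ are $O(x)$. Call them slow, and call the others fast, so that $x/v_j\to0$ for the fast ones. For a slow root, $b/v_i=v_i'-\rho v_i-a=O(x)$. Therefore the terms $a/v_j+b/v_j^2$ and $b/(v_iv_j)$ of \eqref{eq:roots} tend to zero whenever $v_j$ is fast.

If $n=1$, then $\omega\sim1/v_1$, and $N=\rho+\omega'/\omega+K^*\omega\to0$. If $n=2$, then $k_1=(1-\rho)(w_++w_-)=a_1$, so $k_1^*=0$. Both $v_1+v_2$ and $v_1-v_2$ have exact order $x$, and $\omega\sim(v_1+v_2)/(v_1v_2)$. Hence $N\to\rho+1-2\rho+2(\rho-1)=\rho-1$.
\end{proof}

\section{The sign of the average of the cofactor}\label{se:prop}

\begin{prop}\label{pr:main}
Either $k$ is definite, or for some admissible point $mk_1=0$ and $G\equiv0$.
\end{prop}

Throughout this section we suppose that neither alternative holds, and we look for a contradiction.

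By Lemma~\ref{le:two}, case (A) does not occur, and $K$ vanishes at no zero of $b$ other than $z=1$. Fix any admissible point. If $mk_1=0$, then $\omega$ has no zeros in $\C\setminus\{0\}$, so $N$ is constant by Lemma~\ref{le:N}. Then $G=N\omega$ is either identically zero or nowhere zero on $J$, and one of the alternatives holds. Hence $mk_1\neq0$, which excludes case (B).

Put $\xi=k_1/m$. Then $B(\xi)\neq0$ and $\omega=-mz(z-\xi)/B$. By Lemma~\ref{le:N}, the only pole of $N$ on the Riemann sphere is $\xi$, where it has the same polar part as $\omega'/\omega$. So, for some constant $c$,
\[
N=c+1-\frac z{z-\xi},\qquad G=-\frac{mz\,\big(cz-(c+1)\xi\big)}{B}.
\]
By Lemma~\ref{le:crit}, $G$ changes sign on $J$. That is,
\begin{equation}\label{eq:xihat}
c(c+1)\neq0\qquad\text{and}\qquad \hat\xi:=\Big(1+\frac1c\Big)\xi\in J .
\end{equation}
In particular $\xi>0$ if $c>0$ or $c<-1$. The equality $K^*\omega=N-\rho-\omega'/\omega$ now reads
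\begin{equation}\label{eq:key}
m(z-\xi)H(z)=zB_z(z)-eB(z),\qquad e=c+2-\rho .
\end{equation}
Comparing coefficients,
\begin{align}
mm^*&=\rho(3-e),& m(k_0^*-\xi m^*)&=(2-e)B_2,\label{eq:c32}\\
m(k_1^*-\xi k_0^*)&=(1-e)B_1,& -k_1k_1^*&=eb_2.\label{eq:c10}
\end{align}
Finally, by \eqref{eq:cover}, $H\not\equiv0$ and $H$ has a zero $\eta\in J$.

\subsection{Case (C)}

The value of $N$ at $z=0$ is $c+1\neq0$. So $n=2$, $c=\rho-2$, $e=0$ and $k_1^*=0$. By \eqref{eq:top} and \eqref{eq:star}, $m^*=d_q-1$. If $d_q=1$, then $K^*$ is constant, against \eqref{eq:cover}. Thus $d_q\ge2$ and $H=m^*z(z-\eta)$. The first equation in \eqref{eq:c32} gives
\[
\rho=-\frac{d_q(d_q-1)}{2d_q+1},\qquad m=-\frac{3d_q}{2d_q+1},
\]
so $c<-1$ and $\xi>0$. The second gives $B_2=-\frac32\rho(\xi+\eta)$. Substituting in the expression for $k_0^*=-m^*\eta$ in \eqref{eq:star}, we find
\[
\eta=\frac{2d_q}{d_q-1}+\frac{3d_q(d_q+1)}{(d_q-1)(d_q+2)}\,\xi>\max(1,\xi).
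\]
So the roots $1$ and $\xi$ of $zK$ lie strictly between the roots $0$ and $\eta$ of $H$. Hence some combination $H+\lambda zK$ has no real roots. Its values at $z=0$ and $z=1$ are $\lambda m\xi$ and $H(1)<0$, so $\lambda>0$. This contradicts \eqref{eq:cover}.

\subsection{Two lemmas for case (D)}

Let $I$ be the connected component of $\{z>0:B(z)>0\}$ that contains $J$.

\begin{lemma}\label{le:real}
Suppose that all the roots of $B$ are real and that $I=(z_1,z_2)$ with $0<z_1<z_2<\infty$. Then neither of the following can happen:
\begin{enumerate}[(i)]
\item $c>0$, $e\ge1$, and $B$ has no root in $(0,z_1)$;
\item $c<-1$, $e\le1$, and $B$ has no root in $(z_2,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha_i=z/(z-z_i)$, where $z_i$ runs over the two or three roots of $B$, and put $h=zB_z/B=\sum\alpha_i$. Then $zh_z=\sum\alpha_i(1-\alpha_i)$. On $I$ we have $\alpha_1>1$ and $\alpha_2<0$.

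We claim that $h_z<0$ at every point of $I$ where $h=e$. This is clear unless there is a root $z_3<0$. In that case $0<\alpha_3<1$ and $\rho<0$. Under (ii), $\sum\alpha_i^2>1\ge h$, which proves the claim. Under (i), $e=c+2-\rho>2$, so $\alpha_1>2-\alpha_3$. Then $\alpha_1(\alpha_1-1)>\alpha_3(1-\alpha_3)$, and the claim follows again.

Thus the polynomial \eqref{eq:key} has at most one root in $I$, counted with multiplicity. This root is $\eta$, so $\xi\notin I$. On the other hand $\xi>0$ and $h(\xi)=e$. Under (i), $h<1$ on $(0,z_1)$, so $\hat\xi>\xi>z_2$. Under (ii), $h>2$ on $(z_2,\infty)$, so $\hat\xi<\xi<z_1$. Both contradict \eqref{eq:xihat}.
\end{proof}

Now suppose that we are in case (D), with $\nu_3\ne0$. For $j=1,2,3$ define
\[
E_j=\frac{d_j}{\nu_j}-(d-1),\qquad F_j=\frac{d_j-1}{\nu_j}-(d-2).
\]
When we use the normal form \eqref{eq:nf} attached to one of the three points, we write $E,F$ for the numbers of that point and $E_\pm$ for those of the other two. From \eqref{eq:top}, \eqref{eq:nu} and the first equation in \eqref{eq:c32} we get $F-E=1/\rho$ and
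\begin{equation}\label{eq:EF}
\begin{gathered}
m=\rho(E-1),\qquad m+1=\rho(F-1),\qquad m^*=-\rho(F+1),\\
c=\rho EF,\qquad e-1=\rho(E+1)(F-1),\qquad E_\pm=m+1-\frac{k_1}{w_\pm}.
\end{gathered}
\end{equation}
If $F\neq1$, put $\mu=(E-1)/(F-1)=m/(m+1)$. The second equation in \eqref{eq:c32}, together with \eqref{eq:star}, gives
\begin{equation}\label{eq:B2}
B_2=-\rho\mu\Big(1+\frac{E+F}{E}\,\xi\Big),\qquad
k_0^*=\frac{\rho}{F-1}\Big(EF-1+\frac{(E^2-1)F}{E}\,\xi\Big).
\end{equation}
Here $E\ne0$ because $c\neq0$. We also have
\begin{equation}\label{eq:sums}
\sum_j\nu_jE_j=1,\qquad \sum_j(d_j-1)E_j=d .
\end{equation}
The first equality follows from $\sum\nu_j=1$. The second is an index formula of the type studied in \cite{Br}, and can be obtained as follows. The last equation in \eqref{eq:c10} and the first in \eqref{eq:c32} give, respectively,
\begin{align*}
e&=\sum_\pm\frac{d_\pm(d_\pm-1)}{\nu_\pm}-(1-\rho)n(n-2),\\
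e&=3+\rho n(n-2)+2d_q(n-1)-n+d_q(d_q-1)\Big(1-\frac1{\nu_q}\Big).
\end{align*}
Hence $\sum d_j(d_j-1)/\nu_j=d^2-3d+3$, which is equivalent to the second equality.

\begin{lemma}\label{le:test}
If $\nu_3<0$, then none of the three points satisfies simultaneously $E\le-1$, $F<0$ and $E_+E_-<0$.
\end{lemma}

\begin{proof}
Suppose that one of them does. If $\rho>0$, then $c>0$ and $e\ge1$. If $\rho<0$, then $e\le1$ and $c<-1$. So $\xi>0$ in both cases. By \eqref{eq:nu}, $b_2/\rho$ has the sign of $-\nu_1\nu_2\nu_3$, so it is positive. Put
\[
w=\mu\xi=\frac{k_1}{m+1}>0 .
\]
Then $m(w-\xi)=-w$. Evaluating \eqref{eq:key} at $z=w$ and using \eqref{eq:star}, we get
\[
(e-1)B(w)=wB_z(w)-B(w)+wH(w)=-\Lambda(w).
\]
By \eqref{eq:EF}, $w-w_\pm=-E_\pm w_\pm/(m+1)$. So $\Lambda(w)=-b_2E_+E_-/(m+1)^2$, and $\Lambda(w)/\rho>0$. Since $(e-1)/\rho\ge0$, it follows that $B(w)<0$.

We claim that $\rho(w-1)>0$. Put $\delta=1/\rho=F-E$ and $D=|E|(1-F)+\delta$. Then $D-|E|=|E||F|+\delta$ is positive, because $|F|=|E|-\delta$ and $|E|\ge1$. So $D>|E|\ge1$. By \eqref{eq:c10}, $a_1=k_1-eb_2/k_1$, and therefore
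\[
\frac{\Lambda(w)}\rho=|E|w^2-\frac{b_2}{\rho}\,\frac{D}{1-F}.
\]
As this is positive, $b_2/\rho<(1-\delta/D)w^2$. By \eqref{eq:B2},
\[
B(1)=\frac{B(w)}w+\rho(1-w)S,\qquad S=1-\mu-\frac FE\,w+\frac{b_2}{\rho w}.
\]
If the claim fails, then $\delta(w-1)\le0$, and
\begin{align*}
S&<\delta\Big(-\frac1{1-F}+w\Big(\frac1{|E|}-\frac1D\Big)\Big)\\
&\le\delta\Big(-\frac1{1-F}+\frac1{|E|}-\frac1D\Big)=\frac{\delta^2(1-D)}{D\,|E|\,(1-F)}<0 .
\end{align*}
Then $B(1)<0$, against \eqref{eq:Bpos}. This proves the claim.

If $\rho>0$, the signs of $B$ at $0<1<w<+\infty$ are $-,+,-,+$. So $B$ has three positive roots, $I$ lies between the first two, and we are in case (i) of Lemma~\ref{le:real}. If $\rho<0$, the signs at $0<w<1<+\infty$ are $+,-,+,-$. Then $I$ lies between the last two roots, and we are in case (ii). Both are impossible.
\end{proof}

\subsection{Case (D)}

We distinguish three cases according to the sign of $\nu_3$.

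\smallskip
\noindent\textbf{Case 1: $\nu_3>0$.} For each of the three points, $\rho<0$ and $b_2>0$. So $B$ has a negative root and two positive ones, which bound $I$. By Lemma~\ref{le:real}, we must have $c<0$ and $e>1$. By \eqref{eq:EF} this means that $E_jF_j>0$ and $(E_j+1)(F_j-1)<0$ for every $j$. Since $E_j>F_j$, either $-1<E_j<0$ or $0<F_j<1$.

In the first case $\nu_jE_j\in(-\nu_j,0)$. In the second, $\nu_jE_j=1-\nu_j(1-F_j)\in(1-\nu_j,1)$. Since $\sum\nu_j=1$, the sum $\sum\nu_jE_j$ is not an integer. This contradicts \eqref{eq:sums}.

\smallskip
\noindent\textbf{Case 2: $\nu_3=0$.} We use the point $q_3$, for which $\rho=0$, $b_2>0$ and $d_3\le1$. Since $m=-d_3\neq0$, we have $m=-1$ and $m^*=0$. By Lemma~\ref{le:N}(b), $c$ is an integer. So $\xi>0$, and either $e\ge3$ or $e\le0$. From \eqref{eq:c32} and \eqref{eq:star} we get $(1-e)B_2=1+\xi$.

If $e\ge3$, then $B_2<0$, the quadratic $B$ has two positive roots, and we are in case (i) of Lemma~\ref{le:real}. If $e\le0$, then $B_2>0$ and $J$ lies to the right of both roots of $B$. Then $zB_z-eB>0$ on $J$, which contradicts $\eta\in J$.

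\smallskip
\noindent\textbf{Case 3: $\nu_3<0$.} Again $d_3\le1$. If $d_3=1$, then \eqref{eq:sums} gives
\[
(d_1-1)E_1+(d_2-1)E_2=d>0,\qquad \nu_1E_1+\nu_2E_2=(d-1)\nu_3<0 .
\]
So $E_1E_2<0$. Also $E_3<-1$ and $F_3=2-d<0$, which contradicts Lemma~\ref{le:test}.

Now let $d_3=0$. Then $E_3=1-d\le-3$, and
\begin{equation}\label{eq:one}
(d_1-1)E_1+(d_2-1)E_2=1 .
\end{equation}
If $E_1\le-1$, then $F_1=E_1+1-1/\nu_1<0$ and $E_2>0>E_3$, against Lemma~\ref{le:test}. So $E_1>-1$, and likewise $E_2>-1$. By \eqref{eq:int}, the numbers $(d_j-1)(E_j+1)$, $j=1,2$, are then positive integers. From \eqref{eq:one},
\[
d_2F_2=1-(d_1-1)(E_1+1)\le0,
\]
and in the same way $F_1\le0$.

We use the point $q_3$, for which $0<\rho<1$ and $b_2>0$. By \eqref{eq:c10},
\[
(c+1)b_2=\big(k_1-(1-\rho)w_+\big)\big(k_1-(1-\rho)w_-\big).
\]
By \eqref{eq:nu}, $w_+:w_-=\nu_+:-\nu_-$. Together with \eqref{eq:top}, this shows that the right-hand side is a positive multiple of $-(E_1+1-F_2)(E_2+1-F_1)$, which is negative. Hence $c<-1$, $\xi>0$ and $e<1$.

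By \eqref{eq:EF} it follows that $F>1$, $m<0$ and $m^*<0$, and then $k_0^*<0$ by \eqref{eq:B2}. Since $H$ has the positive root $\eta$, we must have $k_1^*>0$. Now \eqref{eq:c10} gives $B_1<0$. Therefore, on $J$,
\[
zB_z-eB=(2-e)B+\rho z^3-B_1z+2b_2>0,
\]
which contradicts $\eta\in J$. This completes the proof of Proposition~\ref{pr:main}.\qed

\section{Proof of Theorems \ref{th:main} and \ref{th:deg}}\label{se:thm}

We first deal with the second alternative of Proposition~\ref{pr:main}. The comparison of arcs used below follows the argument of Zhang Zhifen \cite{Zh} for generalized Li\'enard equations.

\begin{lemma}\label{le:exc}
Suppose that $mk_1=0$ and $G\equiv0$ for some admissible point. Then $C$ is the graph of a rational function and $d\le3$. Moreover, $\gamma$ is hyperbolic and is the only periodic orbit in $\Omega$.
\end{lemma}

\begin{proof}
The only zero of $K$ in $\C\setminus\{0\}$ is the simple zero $z=1$. So $u=1/\omega=-b/K$ is a Laurent polynomial, with no zeros on $J$. The equation $G=0$ says that the graph $v=u$ is invariant. Hence $\Omega$ lies on one side of it, and $\zeta=\log|v-u|-\rho s$ satisfies $\dot\zeta=K$.

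Then $fx^{m+\rho}/(v-u)$ is an analytic first integral near the limit cycle $\gamma$, so it is constant. Thus $C$ is the curve $y=u-1/x$. The powers of $x$ in $u$ range from $-2$ to $1$ if $m=0$, and from $-1$ to $2$ if $k_1=0$. So $d\le3$.

For every real $\lambda$, the characteristic exponent of a periodic orbit in $\Omega$ is $\oint\varphi\,dt$, where $\varphi=a+\lambda K$. If $\dv(p)=0$, we choose $\lambda$ so that $\varphi$ is a multiple of $(z-1)^2/z$. This multiple is not zero, by Lemma~\ref{le:basic}(a). All the exponents then have the same sign, and we are done.

Otherwise, replacing $(v,t)$ by $(-v,-t)$ if necessary, assume that $\dv(p)>0$. The exponent of $\gamma_0$ is at most zero. So, for every $\lambda$, the function $\varphi$ takes negative values on $\gamma_0$ and is positive at $p$. Thus the rational function $a/K$ of $z$, of degree at most two, takes all real values on the bounded interval $J$. It therefore has degree two and no real critical points. Consequently $\psi=\varphi/|K|$ decreases strictly as $s$ moves away from $0$ in either direction.

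Choose $\lambda$ so that $\varphi$ vanishes at the minimum $s_-$ of $s$ on $\gamma_0$. Then $\varphi$ has one more zero $s_+>0$, which is smaller than the maximum of $s$ on $\gamma_0$. It is positive on $(s_-,s_+)$ and negative outside $[s_-,s_+]$.

Let $\Gamma$ be one turn of an orbit outside $\gamma_0$, contained in $\Omega$ or close to $\gamma_0$, that starts and ends on the half-line $s=0$, $v>0$. We compare the integrals of $\varphi\,dt$ along $\Gamma$ and $\gamma_0$.
\begin{itemize}
\item In $s<s_-$ the contribution of $\Gamma$ is negative, and $\gamma_0$ contributes nothing.
\item In $s_-\le s\le s_+$ we have $dt=|ds|/|v|$, and $|v|$ is larger on $\Gamma$. So $\Gamma$ contributes less.
\item In $s>s_+$ the contribution is $\int_{s_+}^\infty\Delta(\sigma)\,d\psi(\sigma)$, where $\Delta(\sigma)$ is the integral of $|K|\,dt$ over the part of the arc with $s>\sigma$. This is the absolute difference of the values of $\zeta$ at the two points of the arc with $s=\sigma$. Since $\zeta$ is monotone in $v$, it is larger for $\Gamma$. So $\Gamma$ again contributes less.
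\end{itemize}
Hence every periodic orbit in $\Omega$ other than $\gamma_0$ has a negative exponent.

Suppose that the exponent of $\gamma_0$ is zero. Let $\Pi$ be the return map on the above half-line, in the outward coordinate $\varepsilon$ centered at $\gamma_0$. Then $\Pi(\varepsilon)-\varepsilon=O(\varepsilon^2)$. Along the turn $\Gamma$ that starts at $\varepsilon$, the integral of $K\,dt$ is the increment of $\zeta$, which is $O(\varepsilon^2)$. So
\[
\log\Pi'(\varepsilon)=\int_\Gamma\varphi\,dt+O(\varepsilon^2).
\]
For small $\varepsilon>0$, the second comparison above shows that this is at most $-\kappa\varepsilon$, for some $\kappa>0$. Thus $\Pi''(0)<0$, and $\Pi(\varepsilon)<\varepsilon$ for small $\varepsilon<0$. This is impossible, because the orbits inside $\gamma_0$ spiral away from $p$.

All the periodic orbits in $\Omega$ are therefore hyperbolic and attracting, so there is only one.
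\end{proof}

\begin{proof}[Proof of Theorem \ref{th:deg}]
If $\gamma\not\subset C$, then $k$ is not definite, by \eqref{eq:def}. The result follows from Proposition~\ref{pr:main} and Lemma~\ref{le:exc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition~\ref{pr:main}, \eqref{eq:def} and Lemma~\ref{le:exc}, every limit cycle is hyperbolic and surrounds no other one. It remains to exclude two limit cycles around different foci $p$ and $\tilde p$.

Suppose that they exist. Then $k$ vanishes at both foci. By Lemma~\ref{le:two} both cycles lie on $C$, so $d\ge4$. Fix an admissible point. We label the foci so that $|x(\tilde p)|\ge|x(p)|$, and normalize as in \eqref{eq:nf}. Each line $x=\mathrm{const}\neq0$ has a single contact point, so the ranges $J$ and $\tilde J$ of $z$ on the two discs are disjoint. They do not contain $0$.

The zeros of $K$ are $1$ and $\xi=z(\tilde p)$, where $0<|\xi|\le1$ and $\xi\ne1$. In particular $mk_1\neq0$. Both are simple zeros of $b$, so $B=(z-\xi)\tilde B$ and $\omega=-mz/\tilde B$. By Lemma~\ref{le:N}, $N$ is constant. In place of \eqref{eq:key} we obtain
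\begin{equation}\label{eq:key2}
mH=z\tilde B_z-\tilde e\tilde B,\qquad \tilde e=N+1-\rho .
\end{equation}
Hence $mm^*=\rho(2-\tilde e)$ and $k_1k_1^*=-\tilde eb_2$.

By \eqref{eq:cover}, applied to both cycles, for every $\lambda\ge0$ the nonzero polynomial $H+\lambda zK$ has one root in $J$ and another in $\tilde J$. So its leading and constant coefficients never vanish for $\lambda\geq 0$, which means that
\[
mm^*>0,\qquad k_1k_1^*>0 .
\]
We now go through Lemma~\ref{le:cases}. Cases (A) and (B), and case (C) with $n=2$, are already excluded. In case (C) with $n=1$ we have $N=0$, so $mm^*=\rho(\rho+1)$. But \eqref{eq:top} gives $mm^*=\rho(\rho+1)-d_q(d_q-1)$, which is impossible because $d_q=d-1\ge3$.

In case (D) we use the point $q_3$, for which $b_2>0$. Then $\tilde e<0$, and therefore $\rho>0$. The determinants of $\X$ at the two foci are $(1-\xi)\tilde B(1)$ and $(\xi-1)\tilde B(\xi)/\xi$, and both are positive. So $\tilde B(1)>0$. If $\xi>0$, then $\tilde B(\xi)<0$. If $\xi<0$, then $\tilde B(0)=b_2/\xi<0$. In both cases $\tilde B$ has two real roots, and $J$ lies to the right of them. By \eqref{eq:key2}, $H$ has no zero in $J$, which is a contradiction.
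\end{proof}

\section{Curves with real singular points}\label{se:sing}

We do not know whether Theorem~\ref{th:main} holds for all invariant algebraic curves, and the two questions of the introduction remain open for curves with real singular points. Of the eight known families with an algebraic limit cycle, Theorem~\ref{th:main} covers the ellipses and the quartics of \cite{CLS}. In the other six the curve has a real singular point, and the absence of further limit cycles is proved in \cite{GG}.

Nonsingularity has been used in two ways. First, it keeps the focus off the curve, so that $k(p)=0$. Second, it gives Lemma~\ref{le:N}(a). Lemmas~\ref{le:two} and \ref{le:crit} remain valid for any invariant curve with $k(p)=0$. However, each real singular point of the curve may add a pole to $N$. Then $G$ may change sign more than once, and the analysis of Section~\ref{se:prop} no longer applies.

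\end{document}
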